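\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ek}{\mathcal E_k}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A first order recursion for Bergman kernels]{A first order recursion for Bergman kernels of Gevrey potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Xu's theorem on the off-diagonal expansion of the Bergman kernel for high powers of a positive line bundle whose K\"ahler potential is of Gevrey class $G^a$. The coefficients are produced by iterating one explicit operator, a division followed by a single differentiation, and their growth follows from the Leibniz rule. The same argument gives the better remainder $e^{-\delta k^{1/(2a-1)}}$ of Xiong and Xu and, for $a=1$, the known exponentially small remainder for analytic potentials. Neither stationary phase nor the smooth expansion is used.
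\end{abstract}

\maketitle

\section{Introduction}

Consider a compact complex manifold $M$ of dimension $n$ and a holomorphic line bundle $L\to M$ with a smooth Hermitian metric $h$ of positive curvature. Near a point $p\in M$, choose a coordinate neighborhood $V$ centered at $p$ and a holomorphic frame $e_L$, and write $|e_L|_h^2=e^{-\phi}$. The K\"ahler form is $\omega=\frac{\sqrt{-1}}2\partial\dbar\phi$, and sections of $L^k$ carry the $L^2$ product defined by $h^k$ and $\omega^n/n!$. We denote by $\Pi_k$ the orthogonal projection onto $H^0(M,L^k)$. Its kernel, written in the frame $e_L^k\otimes\bar e_L^k$, is the \emph{Bergman kernel} $K_k(x,y)$.

By the theorem of Catlin \cite{Ca} and Zelditch \cite{Ze},
\begin{equation}\label{ZC}
K_k(x,x)e^{-k\phi(x)}\sim\frac{k^n}{\pi^n}\Big(1+\frac{b_1(x,\bar x)}{k}+\frac{b_2(x,\bar x)}{k^2}+\cdots\Big).
\end{equation}
Berman, Berndtsson and Sj\"ostrand \cite{BBS} gave a direct construction of this expansion, valid also off the diagonal. For real analytic $\phi$, Hezari, Lu and Xu \cite{HLX} deduced from the recursion of \cite{BBS} that $|b_m|\le C^mm!^2$. The bound $C^mm!$, with an exponentially small remainder, is due to Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSN} and to Deleporte \cite{De}. Shorter proofs were found by Charles \cite{Ch21} and by Hezari and Xu \cite{HX}, who estimate a recursion of Charles \cite{Ch03} that comes from Laplace's method. Another is due to Deleporte, Hitrik and Sj\"ostrand \cite{DHS}, who invert an analytic Fourier integral operator.

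We are concerned with the Gevrey case. Write $|f|_q$ for the largest of the sup norms of the derivatives $\partial^\alpha\dbar^\beta f$ of order $|\alpha|+|\beta|=q$. A function $f$ is of class $G^a$ if $|f|_q\le A^{q+1}q!^a$ for some $A$ and all $q\ge0$. An \emph{almost holomorphic extension} of $f(x)$ is a smooth function $\tilde f(x,z)$ such that $\tilde f(x,\bar x)=f(x)$ and $\dbar\tilde f$ vanishes to infinite order on $\{z=\bar x\}$. Our purpose is to give a simple proof of the main theorem of \cite{Xu}.

\begin{thm}[{\cite[Theorem 1.1]{Xu}}]\label{Main}
Suppose that $\phi\in G^a(V)$ with $a>1$. Let $\eps>0$ and put $\sigma=2a+2\eps$. There are a neighborhood $U\subset V$ of $p$ and constants $C,\delta>0$ such that, with $N=[(k/C)^{1/\sigma}]$,
\begin{equation}\label{expansion}
K_k(x,y)=\frac{k^n}{\pi^n}e^{k\psi(x,\bar y)}\Big(1+\sum_{m=1}^{N-1}\frac{b_m(x,\bar y)}{k^m}\Big)+e^{\frac k2(\phi(x)+\phi(y))}\,O\big(e^{-\delta k^{1/\sigma}}\big)
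\end{equation}
uniformly for $x,y\in U$. Here $\psi$ and $b_m$ are almost holomorphic extensions of $\phi$ and of the coefficients in \eqref{ZC}. They may be taken to be those of \cite{Xu}, recalled in \eqref{Borel} and \eqref{BBSrec} below.
\end{thm}

The proof uses nothing about $\psi$ except its regularity, and gives the following statement.

\begin{thm}\label{General}
Let $s\ge1$ and $\sigma\ge2s-1$, and let $\psi$ be an almost holomorphic extension of $\phi$ which is of class $G^s$ near $(p,\bar p)$. Then the functions $b_m$ defined in \eqref{bm} below are almost holomorphic extensions of the coefficients in \eqref{ZC}. Moreover, there is a neighborhood $U$ of $p$ such that, for every sufficiently large $C$, the expansion \eqref{expansion} holds on $U\times U$ with $N=[(k/C)^{1/\sigma}]$ and some $\delta>0$.
\end{thm}

A real analytic function has a holomorphic extension. For $a>1$, a function of class $G^a$ has locally an almost holomorphic extension of the same class $G^a$, by a theorem of Carleson \cite{Car} (see \cite[Lemma 1.2]{GJ}). So we may take $s=a$, and we recover the later improvement of Theorem \ref{Main} by Xiong and Xu, together with the analytic case. Carleson's theorem is used nowhere else in this paper.

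\begin{cor}[\cite{XX} for $a>1$; \cite{RSN,De} for $a=1$]\label{Sharp}
If $\phi\in G^a(V)$ with $a\ge1$, then \eqref{expansion} holds near $p$ with $\sigma=2a-1$, for suitable almost holomorphic extensions $\psi$ and $b_m$.
\end{cor}

The simplification comes from a formula for the coefficients. For a function $f$ of $(x,v,z)\in\mathbb C^{3n}$, where $v$ will stand for $y-x$, let
\[
Qf=(Q_1f,\dots,Q_nf),\qquad Q_if(x,v,z)=\int_0^1(\partial_{v_i}f)(x,tv,z)\,dt.
\]
This is division by $v$: if $f$ is holomorphic, then $f=f|_{v=0}+v\cdot Qf$, the dot product being bilinear. Put
\begin{equation}\label{data}
\Phi=\psi(x+v,z)-\psi(x,z),\qquad \theta=Q\Phi,\qquad H_{ij}=\partial_{z_j}\theta_i,\qquad \rho=\det(\partial_{v_i}\partial_{z_j}\Phi).
\end{equation}
With $\Div_zZ=\sum_j\partial_{z_j}Z_j$, we define
\begin{equation}\label{bm}
Tf=\frac1\rho\Div_z\big(\rho H^{-1}Qf\big),\qquad F_m=T^m\Big(\frac{\det H}{\rho}\Big),\qquad b_m(x,z)=F_m(x,0,z).
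\end{equation}
Note that $b_0=1$, since $\theta_i=\partial_{v_i}\Phi$ when $v=0$.

The reason for this definition is as follows. The amplitude $F_0$ is known to reproduce holomorphic functions, but it depends on $v$, whereas the amplitude of the Bergman kernel does not. We keep $F_0|_{v=0}$. The rest is a multiple of $v$, and one integration by parts turns it into $k^{-1}TF_0$. We then repeat the step. Since each step applies the same operator, the key estimate reduces to a bound for $T$.

\begin{thm}\label{MainLemma}
Let $\psi$ be as in Theorem \ref{General}. There is a constant $A$ such that, on a fixed neighborhood of the origin,
\[
|F_m|_q\le A^{1+m+q}\,m!^{2s-1}\,q!^s\qquad\text{for all }m,q\ge0.
\]
In particular the same bound holds for $b_m$.
\end{thm}

\begin{rmk}
For the Fubini--Study metric on $\mathbb{CP}^1$ we have $\psi=\log(1+xz)$. At $x=0$ one finds $H=(1+vz)^{-1}$ and $\rho=(1+vz)^{-2}$, so that $F_0=1+vz$, $F_1=1$ and $F_2=0$. This gives the exact value $K_k(0,0)=(k+1)/\pi$.
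\end{rmk}

Let us compare with the two earlier Gevrey proofs. In \cite{Xu} and in \cite{XX}, $b_m$ is expressed through all its predecessors by differential operators of growing order, and is estimated by induction on that relation. The first paper also needs Gevrey composition and implicit function theorems, and estimates for several auxiliary symbols. The second follows \cite{DHS} and develops a Gevrey version of complex stationary phase. Theorem \ref{General} needs none of these, and the remainder requires no separate analysis because the partial sums of $\sum k^{-m}T^mF_0$ telescope.

Several ingredients are borrowed. The initial reproducing formula (Lemma \ref{Reproducing}), the principle that divergences may be discarded from an amplitude, and the passage from local to global kernels all come from \cite{BBS}, which is the closest earlier argument. The truncation at $N\approx k^{1/\sigma}$ and the treatment of flat errors are as in \cite{HLX,Xu}. Reducing an amplitude modulo the derivatives of the phase is classical for oscillatory integrals (see \cite{Mal}), and a division operator appears in the one variable version of \cite{BBS} by Haimi and Hedenmalm \cite{HH}. Hedenmalm and Wennman \cite{HW} express the expansion of planar orthogonal polynomials as a Neumann series of an explicit operator. The norms in Section \ref{Sec Coefficients} are a form of the method of majorants. To our knowledge, the recursion \eqref{bm} and its use for these estimates are new.

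\subsection*{Organization of the paper}
Sections \ref{Sec Local} and \ref{Sec Remainder} construct a local Bergman kernel, assuming Theorem \ref{MainLemma}. Section \ref{Sec Global} deduces Theorem \ref{General} by means of H\"ormander's $L^2$ estimate. Theorem \ref{MainLemma} is proved in Section \ref{Sec Coefficients}. In Section \ref{Sec Extensions} we check that the particular extensions chosen in \cite{Xu} are admissible, which gives Theorem \ref{Main} exactly as stated there.

\section{Local Bergman kernels}\label{Sec Local}

We fix $s,\sigma,\psi$ as in Theorem \ref{General}. Let $\BB_r$ be the ball of radius $r$ about $p=0$ in $\mathbb C^n$. For a small $r>0$ put
\[
U=\BB_r,\qquad W=\BB_{3r},\qquad \Omega=\BB_{4r}\times\BB_{4r}\times\BB_{4r},
\]
and fix a real $\chi\in C_0^\infty(W)$ equal to $1$ on $\BB_{2r}$. At the origin $H=(\phi_{i\bar j}(0))$ and $\rho=\det H$, so we may assume that $\det H$ and $\rho$ are bounded away from zero on $\Omega$. With $d\lambda$ the Lebesgue measure, we write
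\[
(f,g)_{k\phi}=\int_Wf\bar g\,e^{-k\phi}\det(\phi_{i\bar j})\,d\lambda,\qquad \|f\|_{k\phi}^2=(f,f)_{k\phi}.
\]

Throughout, $x\in U$ and $y\in W$. We assume that $k$ is large, since finitely many values of $k$ affect only the implied constant in \eqref{expansion}. The letter $A$ denotes constants which may change from line to line. The symbol $\Ek$ denotes any quantity $Ae^{-\delta k^{1/\sigma}}$ with $A,\delta>0$ independent of $k$, $x$, $y$ and of the function $u$ below. Thus a fixed power of $k$ can be absorbed in $\Ek$.

\begin{prop}\label{Local}
Let $C$ be sufficiently large, $N=[(k/C)^{1/\sigma}]$ and $B=\sum_{m<N}k^{-m}b_m$. Define $P_x\in C_0^\infty(W)$ by
\[
\overline{P_x(y)}=\chi(y)\frac{k^n}{\pi^n}e^{k\psi(x,\bar y)}B(x,\bar y).
\]
Then, for every holomorphic $u\in L^2(W)$,
\begin{align}
|u(x)-(u,P_x)_{k\phi}|&\le\Ek\,e^{\frac k2\phi(x)}\|u\|_{k\phi},\label{loc1}\\
|\dbar P_x(y)|&\le\Ek\,e^{\frac k2(\phi(x)+\phi(y))}.\label{loc2}
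\end{align}
\end{prop}

The proof is in Section \ref{Sec Remainder}. We prepare it with two lemmas.

\subsection{Almost holomorphic Gevrey functions}\label{Sec AH}
A family of functions on $\Omega$ is \emph{bounded in $G^s$} if one constant $A$ gives $|f|_q\le A^{q+1}q!^s$ for all its members. This property is preserved by sums, by products (the Leibniz rule), by differentiation and by $Q$. If such an $f$ satisfies $|f|\ge c_0>0$, then $1/f\in G^s$. Indeed, differentiating $f\cdot(1/f)=1$ gives
\[
c_0|1/f|_q\le\sum_{j=1}^q\binom qj|f|_j\,|1/f|_{q-j}\qquad(q\ge1),
\]
so $|1/f|_q\le c_0^{-1}R^qq!^s$ by induction, once $\sum_{j\ge1}A^{j+1}R^{-j}\le c_0$. Hence $\Phi$, $\theta$, $H^{\pm1}$, $\rho^{\pm1}$ and $F_0$ are of class $G^s$ on $\Omega$.

A smooth function on $\Omega$ is \emph{flat} if it vanishes to infinite order on $\Sigma=\{v=0,\ z=\bar x\}$. We write $f\equiv g$ if $f-g$ is flat. We call $f$ \emph{almost holomorphic} if $\dbar f$ is flat, that is, if its Taylor series at each point of $\Sigma$ contains no conjugate variables. The maps $(x,v,z)\mapsto(x,tv,z)$ are holomorphic and fix $\Sigma$ pointwise. So almost holomorphy is preserved by $Q$ and by restriction to $v=0$, as well as by derivatives, products and reciprocals. All the functions in \eqref{data}, and all $F_m$ and $b_m$, are therefore almost holomorphic. For almost holomorphic $f$ we have
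\begin{equation}\label{division}
f\equiv f|_{v=0}+v\cdot Qf,
\end{equation}
the difference being $\bar v\cdot\int_0^1(\partial_{\bar v}f)(x,tv,z)\,dt$. In particular,
\begin{equation}\label{phase}
\Phi\equiv v\cdot\theta,\qquad \partial_{z_j}\Phi\equiv\sum_iv_iH_{ij}.
\end{equation}

We regard a function on $\Omega$ as a function of $(x,y)\in U\times W$ by substituting
\[
v=y-x,\qquad z=\bar y.
\]
The derivative $\partial/\partial\bar y_j$ then corresponds to $X_j=\partial_{z_j}+\partial_{\bar v_j}$. On $\{z=\bar x\}$, the Taylor series of $\psi$ is that of $\phi$ with $\bar x$ replaced by $z$. After the substitution we thus have $\rho=\det(\phi_{i\bar j}(y))$, $\Phi=\phi(y)-\psi(x,\bar y)$, and
\[
2\Real\Phi-\phi(y)+\phi(x)=\phi(x)+\phi(y)-2\Real\psi(x,\bar y)=\sum_{i,j}\phi_{i\bar j}(x)v_i\bar v_j+O(|v|^3).
\]
Also $v\cdot\theta=\Phi+O(|v|^3)$ by \eqref{phase}. So if $r$ is small, there is $c>0$ such that
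\begin{equation}\label{Gauss}
|e^{-k\Phi}|,\ |e^{-kv\cdot\theta}|\le w\,e^{-ck|v|^2},\qquad\text{where } w=e^{\frac k2(\phi(x)-\phi(y))}.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int_Ww\,|u|\,d\lambda\le Ae^{\frac k2\phi(x)}\|u\|_{k\phi}.
\end{equation}

The next lemma handles every error caused by the failure of holomorphy.

\begin{lemma}\label{Flat}
If $E=E_k$ is flat and bounded in $G^s$, then $|E|\,e^{-ck|v|^2}\le\Ek$ on $U\times W$.
\end{lemma}

\begin{proof}
Taylor's formula at $(x,0,\bar x)$ gives $|E|\le A^{q+1}q^{(s-1)q}|v|^q$ for every $q\ge1$. Moreover $|v|^qe^{-ck|v|^2}\le(q/ck)^{q/2}$. Hence
\[
|E|\,e^{-ck|v|^2}\le A\Big(\frac{A^2q^{2s-1}}{ck}\Big)^{q/2}.
\]
For $q=[(ck/eA^2)^{1/(2s-1)}]$ this is at most $Ae^{-q/2}$, which suffices because $\sigma\ge2s-1$.
\end{proof}

\subsection{The reproducing formula of Berman--Berndtsson--Sj\"ostrand}
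Put $J=\det(X_j\theta_i)$, so that $J\equiv\det H$. The following formula and its proof are from \cite[Section 2]{BBS}.

\begin{lemma}\label{Reproducing}
For every holomorphic $u\in L^2(W)$,
\[
\Big|u(x)-\frac{k^n}{\pi^n}\int_W\chi u\,e^{-kv\cdot\theta}J\,d\lambda(y)\Big|\le\Ek\,e^{\frac k2\phi(x)}\|u\|_{k\phi}.
\]
\end{lemma}

\begin{proof}
Fix $x$ and $k$. For $(t,y)\in[0,\infty)\times W$ set $\zeta=k\theta+t\bar v$ and
\[
\gamma=(2\pi\sqrt{-1})^{-n}\,u(y)\,e^{-v\cdot\zeta}\,d\zeta_1\wedge dy_1\wedge\dots\wedge d\zeta_n\wedge dy_n.
\]
This is the pullback of a holomorphic form of top degree in $(y,\zeta)$, so $d\gamma=0$. Let
\[
I(t)=\int_{\{t\}\times W}\chi\gamma=\frac1{\pi^n}\int_W\chi u\,e^{-kv\cdot\theta}e^{-t|v|^2}\det(kX_j\theta_i+t\delta_{ij})\,d\lambda.
\]
Then $I(0)$ is the integral term in the statement. As $t\to\infty$ we have $I(t)\to u(x)$, because $(t/\pi)^ne^{-t|v|^2}$ is an approximate identity. Since $|v|\ge r$ on the support of $d\chi$, Stokes' theorem and \eqref{Gauss} give
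\[
|u(x)-I(0)|=\Big|\int_{[0,\infty)\times W}d\chi\wedge\gamma\Big|\le A\int_0^\infty(k+t)^{n-1}e^{-(ck+t)r^2}dt\int_Ww\,|u|\,d\lambda.
\]
Now use \eqref{CS} and $\sigma\ge1$.
\end{proof}

\section{Remainder estimates and the proof of Proposition \ref{Local}}\label{Sec Remainder}

We first record what truncation at $N=[(k/C)^{1/\sigma}]$ achieves. Suppose that
\begin{equation}\label{symbol}
|f_m|_q\le A^{1+m+q}\,m!^\sigma q!^s\qquad(m,q\ge0),
\end{equation}
and that $C\ge eA$. Then $Am^\sigma/k\le e^{-1}$ for $m\le N$, and so
\begin{equation}\label{truncation}
k^{-m}|f_m|_q\le e^{-m}A^{1+q}q!^s\qquad(0\le m\le N).
\end{equation}
By Theorem \ref{MainLemma} this applies to $f_m=F_m$. Therefore the functions
\[
F=\sum_{m<N}k^{-m}F_m,\qquad B=F|_{v=0},\qquad Z=\rho H^{-1}QF,\qquad k^{-N}F_N
\]
are bounded in $G^s$ as $k$ varies, and $|k^{-N}F_N|\le Ae^{-N}\le\Ek$.

\begin{proof}[Proof of Proposition \ref{Local}]
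By \eqref{division} and the definition of $T$,
\[
v\cdot HZ\equiv\rho(F-B),\qquad k^{-1}\Div_zZ=k^{-1}\rho\,TF=\rho\,(F-F_0+k^{-N}F_N).
\]
Subtracting, and using $\rho F_0=\det H$, we obtain the basic identity
\begin{equation}\label{identity}
\rho B\equiv\det H-k^{-N}\rho F_N+k^{-1}\Div_zZ-v\cdot HZ.
\end{equation}
We have $J\equiv\det H$ and $X_jZ_j\equiv\partial_{z_j}Z_j$, while $\sum_jZ_jX_j\Phi\equiv v\cdot HZ$ by \eqref{phase}. So \eqref{identity} says that
\[
E=\rho B-J+k^{-N}\rho F_N-\sum_j\big(k^{-1}X_jZ_j-Z_jX_j\Phi\big)
\]
is flat. It is bounded in $G^s$, because each of its terms is. By the definition of $E$, on $U\times W$,
\begin{equation}\label{split}
e^{-k\Phi}\rho B-e^{-kv\cdot\theta}J=\big(e^{-k\Phi}-e^{-kv\cdot\theta}\big)J+e^{-k\Phi}\big(E-k^{-N}\rho F_N\big)+\frac1k\sum_j\frac{\partial}{\partial\bar y_j}\big(e^{-k\Phi}Z_j\big).
\end{equation}

Multiply \eqref{split} by $(k/\pi)^n\chi u$ and integrate over $W$. The left side gives $(u,P_x)_{k\phi}$ minus the integral term of Lemma \ref{Reproducing}. On the right side, \eqref{Gauss} shows that
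\[
|e^{-k\Phi}-e^{-kv\cdot\theta}|\le k\,|\Phi-v\cdot\theta|\,w\,e^{-ck|v|^2}.
\]
Hence the first two terms are at most $\Ek w$, by Lemma \ref{Flat} applied to $\Phi-v\cdot\theta$ and to $E$. In the last term we integrate by parts. As $u$ is holomorphic, the derivative falls only on $\chi$. On the support of $d\chi$ we have $|v|\ge r$, so $|e^{-k\Phi}Z_j|\le\Ek w$ there. Thus the right side contributes at most $\Ek\int_Ww|u|\,d\lambda$, and \eqref{loc1} follows from \eqref{CS} and Lemma \ref{Reproducing}.

For \eqref{loc2}, the conjugate of $\partial P_x/\partial\bar y_j$ is
\[
\frac{k^n}{\pi^n}e^{k\psi}\Big(B\,\partial_{y_j}\chi+k\chi B\,\partial_{\bar z_j}\psi+\chi\,\partial_{\bar z_j}B\Big),
\]
with $\psi$, $B$ and their derivatives evaluated at $(x,\bar y)$. By \eqref{Gauss}, $|e^{k\psi}|\le e^{\frac k2(\phi(x)+\phi(y))}e^{-ck|v|^2}$. The first term in parentheses is supported in $|v|\ge r$. The other two are covered by Lemma \ref{Flat}, applied to $\partial_{\bar z_j}\psi$ and $\partial_{\bar z_j}B$.
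\end{proof}

\section{From local to global kernels and the proof of Theorem \ref{General}}\label{Sec Global}

We use two standard facts. The first is H\"ormander's $L^2$ estimate (see \cite{Ho66,Be}): for large $k$, every smooth section $f$ of $L^k$ satisfies
\begin{equation}\label{Hormander}
\|f-\Pi_kf\|^2\le Ak^{-1}\|\dbar f\|^2,
\end{equation}
where the norms are the $L^2$ norms on $M$. The second is that a smooth function $g$ on a ball $\BB=y+\BB_\tau$ satisfies
\begin{equation}\label{pointwise}
|g(y)|\le A\Big(\tau^{-n}\|g\|_{L^2(\BB,d\lambda)}+\tau\sup_{\BB}|\dbar g|\Big).
\end{equation}
For $\tau=1$ this follows from the Bochner--Martinelli formula, applied to $g$ times a cutoff equal to $1$ near $y$. The general case follows by scaling.

\begin{proof}[Proof of Theorem \ref{General}]
Let $K_x\in H^0(M,L^k)$ represent the functional $u\mapsto u(x)$, so that $K_x(y)=\overline{K_k(x,y)}$. Extend $P_x$ by zero to a smooth section of $L^k$. For $u=K_x-\Pi_kP_x$, estimate \eqref{loc1} gives
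\[
\|u\|^2=u(x)-(u,P_x)_{k\phi}\le\Ek\,e^{\frac k2\phi(x)}\|u\|.
\]
By \eqref{Hormander} and \eqref{loc2} we also have $\|P_x-\Pi_kP_x\|\le\Ek e^{\frac k2\phi(x)}$. Hence $g=K_x-P_x$ satisfies $\|g\|\le\Ek e^{\frac k2\phi(x)}$, and $\dbar g=-\dbar P_x$ satisfies \eqref{loc2}. Apply \eqref{pointwise} at $y\in U$ with $\tau=1/k$. On that ball $k\phi$ varies by $O(1)$, so
\[
|K_x(y)-P_x(y)|\le\Ek\,e^{\frac k2(\phi(x)+\phi(y))}.
\]
Since $\chi=1$ on $U$ and $b_0=1$, this is \eqref{expansion}.

Finally, consecutive terms of the sequence $A^mm!^\sigma k^{-m}$, $m\le N$, have ratio at most $e^{-1}$. So $\sum_{l\le m<N}k^{-m}|b_m|=O(k^{-l})$ for each fixed $l$. Taking $y=x$ in \eqref{expansion} now yields \eqref{ZC} with coefficients $b_m(x,\bar x)$. We saw in Section \ref{Sec AH} that the $b_m$ are almost holomorphic.
\end{proof}

\section{Estimates on the coefficients}\label{Sec Coefficients}

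The exponent $2s-1$ appears as $(s-1)+s$: division by $v$ costs $s-1$, and differentiation in $z$ costs $s$. To see this we count the two kinds of derivatives separately. Let $|f|_{l,q}$ be the largest sup norm on $\Omega$ of a derivative of $f$ of order $l$ in $(v,\bar v)$ and of order $q$ in $(x,\bar x,z,\bar z)$. By Section \ref{Sec AH} and the inequality $(l+q)!\le2^{l+q}l!\,q!$, there are $A_0,R$ such that
\begin{equation}\label{multiplier}
|g|_{l,q}\le A_0(R/2)^{l+q}(l!\,q!)^s\qquad(l,q\ge0)
\end{equation}
when $g$ is $F_0$, $1/\rho$ or an entry of $\rho H^{-1}$. For integers $\mu,\nu\ge0$ define
\[
\|f\|_{\mu,\nu}=\sup_{l,q\ge0}\frac{|f|_{l,q}}{R^{l+q}\;l!\,(l+\mu)!^{s-1}\,(q+\nu)!^s}.
\]

\begin{lemma}\label{Norms}
If $g$ satisfies \eqref{multiplier}, then for all $\mu,\nu\ge0$
\[
\|Q_if\|_{\mu+1,\nu}\le R\|f\|_{\mu,\nu},\qquad \|\partial_{z_j}f\|_{\mu,\nu+1}\le R\|f\|_{\mu,\nu},\qquad \|gf\|_{\mu,\nu}\le4A_0\|f\|_{\mu,\nu}.
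\]
\end{lemma}

\begin{proof}
Differentiating $Q_if$ a total of $l$ times in $(v,\bar v)$ produces a factor $t^l$ under the integral. Hence $|Q_if|_{l,q}\le|f|_{l+1,q}/(l+1)$, which gives the first inequality. The second follows from $|\partial_{z_j}f|_{l,q}\le|f|_{l,q+1}$. For the third, the Leibniz rule gives
\[
|gf|_{l,q}\le\sum_{i\le l,\;j\le q}\binom li\binom qj|g|_{i,j}\,|f|_{l-i,q-j}.
\]
The factorials that arise satisfy
\begin{align*}
\binom li\,i!^s\,(l-i)!\,(l-i+\mu)!^{s-1}&=l!\,\big(i!\,(l-i+\mu)!\big)^{s-1}\le l!\,(l+\mu)!^{s-1},\\
\binom qj\,j!^s\,(q-j+\nu)!^s&=\binom qj\binom{q+\nu}{j}^{-s}(q+\nu)!^s\le(q+\nu)!^s.
\end{align*}
Therefore $\|gf\|_{\mu,\nu}\le A_0\|f\|_{\mu,\nu}\sum_{i,j\ge0}2^{-i-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainLemma}]
Since $Tf=\sum_{i,j}\rho^{-1}\partial_{z_j}\big((\rho H^{-1})_{ji}Q_if\big)$, Lemma \ref{Norms} gives
\[
\|Tf\|_{m+1,m+1}\le(4nA_0R)^2\|f\|_{m,m}.
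\]
As $\|F_0\|_{0,0}\le A_0$, it follows that
\[
|F_m|_{l,q}\le A_0(4nA_0R)^{2m}R^{l+q}\;l!\,(l+m)!^{s-1}(q+m)!^s\le A^{1+m+l+q}\,m!^{2s-1}(l+q)!^s.\qedhere
\]
\end{proof}

\section{The choice of extensions and the proof of Theorem \ref{Main}}\label{Sec Extensions}

Theorem \ref{General} and Corollary \ref{Sharp} are now proved. It remains to accommodate the particular extensions used in \cite{Xu}. The bounds in the next two lemmas were obtained there, and we give short proofs of them. In this section $s=a+\eps$ and $\sigma=2s$.

\subsection{The extension of the potential}
Write the hypothesis on $\phi$ as $|\partial^\alpha\dbar^\beta\phi|\le C_0C_1^{|\alpha+\beta|}(\alpha!\beta!)^a$. Take $\kappa\in G^{1+\eps}(\mathbb R)$ with $\kappa(t)=1$ for $|t|\le\frac12$ and $\kappa(t)=0$ for $|t|\ge1$. Put $\xi=\frac12(x+\bar z)$, $\eta=\frac12(x-\bar z)$ and $R_j=2^aC_1j^{a-1}$. Following Jung, \cite{Xu} uses the Borel sum
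\begin{equation}\label{Borel}
\psi(x,z)=\sum_{\alpha,\beta}\frac{\partial^\alpha\dbar^\beta\phi(\xi)}{\alpha!\beta!}\,\eta^\alpha(-\bar\eta)^\beta\,\kappa\big(R_{|\alpha+\beta|}^2|\eta|^2\big).
\end{equation}

\begin{lemma}\label{BorelLemma}
Near the origin, \eqref{Borel} is an almost holomorphic extension of $\phi$ of class $G^{a+\eps}$.
\end{lemma}

\begin{proof}
The term $\alpha=\beta=0$ is $\phi(\xi)$. A term with $j=|\alpha+\beta|\ge1$ equals $f(\xi)g(R_j\eta)$, where
\[
f=\frac{\partial^\alpha\dbar^\beta\phi}{R_j^j\,\alpha!\beta!},\qquad g(\zeta)=\zeta^\alpha(-\bar\zeta)^\beta\kappa(|\zeta|^2).
\]
From $(\alpha+\alpha')!\le2^{|\alpha+\alpha'|}\alpha!\,\alpha'!$ and $\alpha!\beta!\le j!\le2^{1-j}j^j$ we get
\[
|f|_q\le C_0(2^aC_1)^q\,q!^a\,2^{-(a-1)(j-1)}.
\]
The function $\kappa(|\zeta|^2)$ is supported in $|\zeta|\le1$. It is of class $G^{1+\eps}$, since Gevrey classes are stable under analytic substitutions \cite[Proposition 8.4.1]{Ho83}. So the Leibniz rule gives
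\[
|g|_l\le A^{l+1}\sum_{i\le l}\binom li\,j^i\,(l-i)!^{1+\eps}\le A^{l+1}\,l!^\eps\,(j+l)^l.
\]
Fix $\tau>0$ with $e^{a\tau}<2^{a-1}$, and note that $(j+l)^l\le l!\,\tau^{-l}e^{\tau(j+l)}$. A derivative of $f(\xi)g(R_j\eta)$ of order $q$ in $(\xi,\bar\xi)$ and of order $l$ in $(\eta,\bar\eta)$ is then at most
\[
A^{1+q+l}\,q!^a\,l!^\eps\,(j+l)^{al}\,2^{-(a-1)j}\le A_1^{1+q+l}\,q!^a\,l!^{a+\eps}\big(e^{a\tau}2^{1-a}\big)^j,
\]
with constants independent of $\alpha,\beta,q,l$. The last factor is summable over $(\alpha,\beta)$. Hence \eqref{Borel} converges with all derivatives, and $\psi\in G^{a+\eps}$.

Clearly $\psi(x,\bar x)=\phi(x)$. Each cutoff equals $1$ near $\eta=0$. So the Taylor series of $\psi$ at a point with $\eta=0$ is that of $\phi$, with $(\xi,\bar\xi)$ replaced by $(\xi+\eta,\bar\xi-\bar\eta)=(x,z)$. It contains neither $\bar x$ nor $\bar z$.
\end{proof}

\subsection{The extensions of the coefficients}
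For small $r$, the functions $(x,y,\theta)$ with $y=x+v$ are smooth coordinates on $\Omega$, and their Jacobian is bounded away from zero. Let $D_y$ and $D_\theta$ be the holomorphic gradients in these coordinates. The extensions used in \cite{Xu} are given by the recursion of \cite{BBS}: $\tilde b_0=1$ and
\begin{equation}\label{BBSrec}
\tilde b_m(x,z)=-\sum_{l=1}^m\frac{(D_y\cdot D_\theta)^l}{l!}\big(\tilde b_{m-l}\,\Delta_0\big)\Big|_{v=0},\qquad \Delta_0=\frac{\rho}{\det H}.
\end{equation}

\begin{lemma}\label{BBSLemma}
The functions $\tilde b_m$ satisfy \eqref{symbol} with $\sigma=2s$, and $\tilde b_m\equiv b_m$.
\end{lemma}

\begin{proof}
In the coordinates $(x,v,z)$, the components of $D_y$ and $D_\theta$ are vector fields whose coefficients are entries of the inverse of the full Jacobian matrix of $(x,y,\theta)$. These coefficients, and $\Delta_0$, are of class $G^s$. Put $\|f\|_\nu=\sup_q|f|_q/(R^q(q+\nu)!^s)$ with $R$ large. We repeat the proof of Lemma \ref{Norms}, with all variables now counted by $q$. It shows that multiplication by $\Delta_0$ is bounded for $\|\cdot\|_\nu$, and that each of these vector fields is bounded from $\|\cdot\|_\nu$ to $\|\cdot\|_{\nu+1}$, uniformly in $\nu$. Restriction to $v=0$ does not increase the norm. Hence
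\[
\|\tilde b_m\|_{2m}\le\sum_{l=1}^mA^l\,\|\tilde b_{m-l}\|_{2(m-l)},
\]
and $\|\tilde b_m\|_{2m}\le(2A)^m$ by induction. Since $(q+2m)!\le3^{q+2m}q!\,m!^2$, this proves \eqref{symbol}.

For the second assertion, pass to Taylor series at a point of $\Sigma$, where the change of coordinates is formally holomorphic. Treat $1/k$ as a formal variable and take $N=\infty$ in the definitions of $F$, $B$ and $Z$. Then \eqref{identity} becomes $\rho B=\det H+k^{-1}\Div_zZ-v\cdot HZ$. Set $Y=HZ/\det H$. The change of variables rule for a divergence is $\Div_zZ=(\det H)\,D_\theta\cdot Y$, so
\[
B\Delta_0=1+k^{-1}D_\theta\cdot Y-v\cdot Y.
\]
The operator $S=\exp(k^{-1}D_y\cdot D_\theta)$ satisfies $S(v\cdot Y)=v\cdot SY+k^{-1}D_\theta\cdot SY$. Therefore $S(B\Delta_0)=1-v\cdot SY$. Now set $v=0$, where $\Delta_0=1$, and compare powers of $1/k$. We find that the Taylor series of the $b_m$ satisfy \eqref{BBSrec}. By induction they coincide with those of the $\tilde b_m$.
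\end{proof}

\subsection{Proof of Theorem \ref{Main}}
By Lemma \ref{BorelLemma}, Theorem \ref{General} applies to the extension \eqref{Borel}, with $s=a+\eps$ and $\sigma=2a+2\eps$. It gives \eqref{expansion} with the coefficients \eqref{bm}, for all large $C$.

By Lemma \ref{BBSLemma}, the $\tilde b_m$ are also almost holomorphic extensions of the coefficients in \eqref{ZC}. If $C$ is large, the same lemma and \eqref{truncation} show that $E=\sum_{m<N}k^{-m}(\tilde b_m-b_m)$ is flat and bounded in $G^s$. Lemma \ref{Flat} and \eqref{Gauss} then give
\[
k^n\big|e^{k\psi(x,\bar y)}E(x,\bar y)\big|\le\Ek\,e^{\frac k2(\phi(x)+\phi(y))}.
\]
So \eqref{expansion} holds with $\tilde b_m$ in place of $b_m$ as well. \qed

\end{document}
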